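\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf{1}}

\title{Approximately Packing the Common Bases of Two General Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized polynomial-time $O(\sqrt{r\log r})$-approximation algorithm for packing disjoint common bases of two general matroids of rank $r$. To our knowledge, no ratio sublinear in $r$ was known. If the fractional packing number is $\tau$, the algorithm finds $\Omega(\min\{\tau,\tau^2/(r\log r)\})$ disjoint common bases. In particular, however the union of $r$ disjoint bases of a matroid is split into $r$ classes of size $r$, there are $\Omega(r/\log r)$ disjoint rainbow bases. This answers a question of Aharoni and Briggs, who asked whether many, or even two, exist in this scrambled form of Rota's problem.
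\end{abstract}

\section{Introduction}

Perfect matchings of bipartite graphs, arborescences, and rainbow spanning trees are all common bases of two matroids. Matroid intersection finds one such object in polynomial time. Much less is known about finding many disjoint ones, which is the \emph{common base packing problem}:

\begin{itemize}
\item We are given two matroids $M_1$ and $M_2$ of the same rank $r$ on a ground set $X$. A \emph{common base} is a set that is a base of both.
\item A solution is a family of pairwise disjoint common bases.
\item The goal is to \emph{maximize the number of bases} in the family. We write $\nu$ for the maximum.
\end{itemize}

In the linear programming relaxation, common bases receive nonnegative weights, and the bases through any element have total weight at most one. Let $\nu^*$ be the largest total weight and let $\tau=\lfloor\nu^*\rfloor$, so that $\nu\le\tau$. Equivalently, $\tau$ is the largest $t$ such that some subset of $X$ can be partitioned both into $t$ bases of $M_1$ and into $t$ bases of $M_2$ (Lemma~\ref{lem:fold}).

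The known existential results either relax the notion of a common base or assume extra structure. We recall one of each kind.

\begin{theorem}[\cite{AB}]\label{thm:AB}
If each of two matroids on $X$ has $t$ disjoint bases, then there are $\lfloor t/2\rfloor$ disjoint sets that are spanning in both.
\end{theorem}

A set that spans both matroids need not contain a common base, so Theorem~\ref{thm:AB} gives no bound on $\nu$. Given a partition of a ground set into classes, call a set \emph{rainbow} if it has at most one element in each class.

\begin{theorem}[\cite{MS}]\label{thm:MS}
If the ground set of a rank $r$ matroid is partitioned into $r$ classes, each of which is a base, then there are $(1-o(1))r$ disjoint rainbow bases.
\end{theorem}

Rota's Basis Conjecture asserts that there are $r$. Theorem~\ref{thm:MS} was preceded by the bounds $\Omega(\sqrt r)$~\cite{GW}, $\Omega(r/\log r)$~\cite{DG}, and $(1/2-o(1))r$~\cite{BKPS}. On the algorithmic side, the following is known.

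\begin{itemize}
\item \textbf{One matroid.} If $M_1=M_2$, then an optimal packing can be found in polynomial time~\cite{Ed65}.
\item \textbf{Structured pairs.} The equality $\nu=\tau$ holds for bipartite matchings by K\H{o}nig's theorem, for arborescences~\cite{Ed73}, and for strongly base orderable matroids~\cite{DM}. Constant-factor bounds are known for the related problems of packing dijoins~\cite{CLR} and strongly connected spanning subdigraphs~\cite{BJLW}.
\item \textbf{Two general matroids.} Any maximal packing is an $r$-approximation. Since $\nu\le|X|/r$, it is also a $\sqrt{|X|}$-approximation. We know of no asymptotically better guarantee. The exact problem reduces to the case where $M_2$ is a partition matroid~\cite{HKL}.
\item \textbf{Hardness.} Deciding whether $\nu\ge2$ takes exponentially many oracle queries~\cite{BS}, and it is NP-hard for a graphic matroid and a partition matroid~\cite{BCK,HKK}. This rules out ratios below two.
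\end{itemize}

\paragraph{Packing versus covering.}
Covering $X$ by few common independent sets admits a $2$-approximation~\cite{AB,AMPSZ}. Aharoni and Briggs~\cite{ABr} asked whether the covering bounds have a packing counterpart. They singled out the \emph{scrambled} setting of Rota's problem, where the ground set is still a union of $r$ disjoint bases but the $r$ classes of size $r$ are arbitrary. They asked whether many disjoint rainbow bases, or even two, must then exist. The results on Rota's conjecture assume that every class is a base, so they do not apply.

\subsection{Our Results}

The matroids are given by independence oracles. We assume throughout that $r\ge2$ and $\tau\ge1$, as the other cases are trivial. Our main result is:

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given two general matroids of rank $r$, outputs a nonempty family of disjoint common bases which, with probability at least $1/2$, has size
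\[
\Omega\left(\min\left\{\tau,\ \frac{\tau^2}{r\log r}\right\}\right).
\]
\end{theorem}

The ratio $\rho$ between $\tau$ and the size of this family satisfies both $\rho\le\tau$ and $\rho=O(1+r\log r/\tau)$. Hence $\rho^2=O(r\log r)$ and $\rho^3=O(\tau r\log r)$. Since $\tau r\le|X|$ and $\nu^*\le2\tau$, we obtain:

\begin{corollary}\label{cor:approx}
Common base packing has a randomized polynomial-time approximation algorithm with ratio
$O\bigl(\min\{\sqrt{r\log r},\ (|X|\log|X|)^{1/3}\}\bigr)$.
The same bound holds for the integrality gap $\nu^*/\nu$.
\end{corollary}

The case $\tau=r$ answers the question of Aharoni and Briggs on the scrambled setting.

\begin{corollary}\label{cor:rota}
Suppose that the ground set of a rank $r$ matroid is a union of $r$ disjoint bases. For every partition of it into $r$ classes of size $r$, there are $\Omega(r/\log r)$ disjoint rainbow bases.
\end{corollary}

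\noindent\textbf{Comparison with earlier work.}
Corollary~\ref{cor:rota} is within a logarithmic factor of optimal. It recovers the order of the bound of Dong and Geelen~\cite{DG} with no assumption that the classes are independent. When the classes are bases, Theorem~\ref{thm:MS} is stronger. For the general problem, we do \emph{not} determine whether a constant ratio is possible.

\medskip\noindent\textbf{Why packing is hard.}
The obvious algorithm removes common bases one at a time. A single bad choice can stop it: a complete graph of rank $r$ has about $r/2$ disjoint spanning trees, but none is left once a star is removed. Another natural plan is to split $X$ at random and look for a common base in each part. This fails because some elements may be usable only in long chains. In the example of Section~\ref{sec:barrier}, $\tau$ is about $\sqrt r$, and yet a random half of $X$ almost never contains a common base.

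\medskip\noindent\textbf{Our packing algorithm.}
We remove bases one at a time, always taking a cheapest one under a fixed cost function. Most of the work is in choosing the costs. A \emph{reserve}, which supports a constant fraction of the fractional packing, gets cost $1$. The other elements get random costs from $1,\frac14,\frac1{16},\dots$. While little has been spent, most of the reserve is intact, so a common base exists.

To bound its cost we use a dual solution, which puts a price on every element. The elements of price above $4^{-t}$ include a fair share of elements of cost $4^{-t}$, and all of those must already have been removed. So high prices can only be caused by high past spending. This holds up to an additive error of $O(r\log r)$ elements, which accounts for the loss in Theorem~\ref{thm:main}.

The error term comes from a union bound over dual solutions. That device goes back to Clarkson's sampling algorithm for linear programs~\cite{Cl}, and it has been used for matchings by Assadi~\cite{As} and for matroid intersection by Quanrud~\cite{Qu}. Karger~\cite{Ka} used random sampling to pack the bases of one matroid.

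\medskip\noindent\textbf{Organization of paper.}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:large} handles the case where $\tau$ is much larger than $r$. Section~\ref{sec:alg} presents the main algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sec:barrier} shows that $\sqrt r$ is the right threshold when two bases come from different pairs of matroids. Section~\ref{sec:app} gives applications.

\section{Preliminaries}\label{sec:prelim}

For a vector $x$ and a set $S$ we write $x(S)=\sum_{e\in S}x(e)$, and $\one_S$ is the indicator vector of $S$. We put $a^+=\max\{a,0\}$. The \emph{independence polytope} of a matroid with rank function $\operatorname{rk}$ is the convex hull of its independent sets. It equals $\{x\ge0: x(S)\le\operatorname{rk}(S)\text{ for all }S\}$. All facts below can be found in~\cite{Sch}.

\begin{fact}[Matroid Intersection]\label{fact:int}
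The intersection of the independence polytopes of two matroids is the convex hull of their common independent sets. A cheapest common independent set of a given size can be found in polynomial time.
\end{fact}

\begin{fact}[Matroid Union]\label{fact:union}
The unions of $t$ independent sets of a matroid $M$ are the independent sets of a matroid $M^t$. Its independence polytope is $\{x\in[0,1]^X: x(S)\le t\operatorname{rk}(S)\text{ for all }S\}$. Independence in $M^t$ can be tested in polynomial time.
\end{fact}

\begin{fact}[Weight Splitting \cite{Fr}]\label{fact:split}
If $B$ is a cheapest common base of two matroids under costs $c$, then $c=c_1+c_2$, where $B$ is a cheapest base of the $i$th matroid under $c_i$.
\end{fact}

\begin{fact}[Bijective Exchange]\label{fact:bij}
For bases $B,B'$ of a matroid there is a bijection $\varphi:B'\to B$ that fixes $B\cap B'$ and for which $B-\varphi(e)+e$ is a base for every $e\in B'$.
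\end{fact}

Let $P$ be the convex hull of the common bases of $M_1$ and $M_2$. By Fact~\ref{fact:int}, it is the intersection of their base polytopes.

\begin{definition}[$t$-Fold Common Base]
A set $Q\subseteq X$ is a \textbf{$t$-fold common base} if it can be partitioned into $t$ bases of $M_1$, and also into $t$ bases of $M_2$. The two partitions may differ.
\end{definition}

\begin{lemma}\label{lem:fold}
Let $t$ be a positive integer.
\begin{enumerate}
\item[(a)] The polytope $\{y\in tP: y\le\one_X\}$ is the convex hull of the $t$-fold common bases. One exists if and only if $t\le\tau$, and a cheapest one can be found in polynomial time.
\item[(b)] If $Q$ is a $t$-fold common base and $|Q\cap U|\le w$ for an integer $w<t$, then $Q\setminus U$ contains a $(t-w)$-fold common base.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact~\ref{fact:union}, the polytope in (a) is the face $y(X)=tr$ of the intersection of the independence polytopes of $M_1^t$ and $M_2^t$. The common independent sets of size $tr$ of these matroids are the $t$-fold common bases. The polytope is nonempty exactly when $t\le\nu^*$. Now (a) follows from Fact~\ref{fact:int}.

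For (b), write $\one_Q$ as a nonnegative combination of common bases with total weight $t$. The bases meeting $U$ have total weight at most $w$. Discard them and scale the others down to total weight $t-w$. This gives a point $y\in(t-w)P$ with $y\le\one_{Q\setminus U}$, and (a) applies.
\end{proof}

By Lemma~\ref{lem:fold}(a), we can compute $\tau$ and restrict both matroids to a $\tau$-fold common base. \emph{From now on, $X$ itself is a $\tau$-fold common base}, and $n=|X|=\tau r$. In particular, neither matroid has a loop.

\section{Packing with an Additive Loss}\label{sec:large}

This section proves the following bound, which we will use when $\tau>4r$. The proof splits matroids along tight sets, as in the iterative refinement method of~\cite{LOSZ}.

\begin{lemma}\label{lem:additive}
One can find at least $\tau-2r+2$ disjoint common bases in polynomial time.
\end{lemma}

\subsection{Algorithm Description}

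\noindent\textbf{Loop Invariant:} We hold matroids $N_1,N_2$ on a set $Q\subseteq X$ that is disjoint from the bases output so far. Each base of $N_i$ is a base of $M_i$, and $Q$ is a $q$-fold common base of $N_1$ and $N_2$. Initially $N_i=M_i$, $Q=X$ and $q=\tau$.

\medskip\noindent\textbf{One Iteration:} While $q\ge1$, pick a common base $B$ of $N_1$ and $N_2$. One exists by Lemma~\ref{lem:fold}(a). Let $\operatorname{rk}_i$ be the rank function of $N_i$. Find the largest $\lambda\in[0,1]$ such that
\begin{equation}\label{eq:step}
\lambda\bigl(\operatorname{rk}_i(F)-|B\cap F|\bigr)\le q\operatorname{rk}_i(F)-|F|
\qquad\text{for all }F\subseteq Q\text{ and }i\in\{1,2\}.
\end{equation}
The value $\lambda=0$ satisfies \eqref{eq:step} by the invariant.
\begin{itemize}
\item If $\lambda=1$, output $B$ and let $Q'=Q\setminus B$.
\item If $\lambda<1$, then some pair $(i,F)$ gives equality in \eqref{eq:step} and has $|B\cap F|<\operatorname{rk}_i(F)$. \emph{Split} $N_i$, that is, replace it by $(N_i|F)\oplus(N_i/F)$. Let $Q'\subseteq Q$ be a $(q-1)$-fold common base of the new pair.
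\end{itemize}
In both cases, restrict the matroids to $Q'$, replace $Q$ by $Q'$, and decrease $q$ by one.

\subsection{Algorithm Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:additive}]
If $q=1$, then $B=Q$ and $\lambda=1$, and the algorithm ends. Let $q\ge2$. Condition \eqref{eq:step} says that
\[
x=\frac{\one_Q-\lambda\one_B}{q-\lambda}
\]
lies in the base polytopes of $N_1$ and $N_2$. If $\lambda=1$, then $Q\setminus B$ is therefore a $(q-1)$-fold common base.

Suppose that $\lambda<1$. The bases of $(N_i|F)\oplus(N_i/F)$ are the bases of $N_i$ with $\operatorname{rk}_i(F)$ elements in $F$. Since $x(F)=\operatorname{rk}_i(F)$, the point $x$ lies in the new base polytope. Also $(q-1)x\le\one_Q$. So $Q'$ exists by Lemma~\ref{lem:fold}(a), and the invariant is preserved. As $x$ is positive on $Q$, the split creates no loops.

We now count splits. A set is a union of connected components of a matroid exactly when all bases meet it in the same number of elements. A split preserves this property for every set that had it. It also gives the property to $F$, which lacked it because $|B\cap F|<\operatorname{rk}_i(F)$. Thus a split increases the number of components of $N_i$. Restricting a loopless matroid to a spanning set does not decrease that number. A loopless matroid of rank $r$ has at most $r$ components. So at most $2(r-1)$ of the $\tau$ iterations are splits, and each of the others outputs a base.

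Each $N_i$ is always a direct sum of minors of $M_i$, so its rank function can be evaluated in polynomial time. The number $\lambda$ is a fraction in $[0,1]$ with denominator at most $r$. Each such fraction can be tested by submodular function minimization. If $\lambda<1$, any pair $(i,F)$ that violates \eqref{eq:step} at the next such fraction can be used for the split.
\end{proof}

\section{Common Base Packing Algorithm}\label{sec:alg}

We state the algorithm in Section~\ref{sec:desc} and bound the number of bases it finds in Section~\ref{sec:analysis}. In Section~\ref{sec:runtime} we bound its running time and complete the proof of Theorem~\ref{thm:main}.

\subsection{Algorithm Description}\label{sec:desc}

\noindent\textbf{Input:} Matroids $M_1,M_2$ whose ground set $X$ is a $\tau$-fold common base, where $\tau\ge8$.

\smallskip\noindent\textbf{Output:} A family of disjoint common bases.

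\smallskip\noindent\textbf{Parameters:} Let
\[
g=\lfloor\tau/8\rfloor,\qquad h=\lceil\log_4\tau\rceil,\qquad
p_t=\frac14\left(2^{-t}+\frac1h\right)\quad(1\le t\le h).
\]
Note that $p_1+\dots+p_h<1/2$.

\medskip\noindent\textbf{Description of the Common Base Packing Algorithm:}
\begin{enumerate}
\item Partition $X$ into \emph{layers} $R_0,R_1,\dots,R_h$. Independently of the others, each element joins $R_t$ with probability $p_t$ for $1\le t\le h$, and otherwise joins $R_0$.
\item Compute a $2g$-fold common base $Q$ that minimizes $|Q\setminus R_0|$. This is the \emph{reserve}.
\item Set $c(e)=1$ for $e\in Q$, and $c(e)=4^{-t}$ for $e\in R_t\setminus Q$, where $0\le t\le h$.
\item Start with $U=\emptyset$. While $X\setminus U$ contains a common base, output a cheapest one and add its elements to $U$.
\end{enumerate}

\subsection{Algorithm Analysis}\label{sec:analysis}

Lemma~\ref{lem:price} bounds the cost of a cheapest common base by a price function. Lemma~\ref{lem:dense} shows that a random set meets all level sets of all price functions in roughly the right proportion. From these we deduce that the reserve lies almost entirely in $R_0$ (Lemma~\ref{lem:reserve}), and that the next base is cheap as long as $c(U)\le g$ (Lemma~\ref{lem:cheap}). Throughout, let
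\[
D=4r\ln n.
\]

\begin{definition}[Price Function, Level Set]
Let $B$ be a common base. For $e\in B$, let $C_i(e,B)=\{e\}$. For $e\in X\setminus B$, let $C_i(e,B)$ be the set of $f\in B$ such that $B-f+e$ is a base of $M_i$. This set is nonempty because $e$ is not a loop. A \textbf{price function} is a function $\pi:X\to\mathbb R$ of the form
\[
\pi(e)=\max_{f\in C_1(e,B)}a_1(f)+\max_{f\in C_2(e,B)}a_2(f)
\]
for some common base $B$ and some $a_1,a_2:B\to\mathbb R$. A \textbf{level set} is a set of the form $Z_\theta=\{e\in X:\pi(e)>\theta\}$ for some price function $\pi$ and some real $\theta$.
\end{definition}

The family of level sets depends only on the two matroids. It does not depend on the choices of the algorithm.

\begin{lemma}\label{lem:price}
Let $A\subseteq X$ contain a common base, and let $B$ be a cheapest common base inside $A$ under costs $w:A\to\mathbb R$. Then there is a price function $\pi$ such that
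\begin{enumerate}
\item[(a)] $\pi(e)\le w(e)$ for all $e\in A$, and
\item[(b)] $\pi(Y)\ge t\cdot w(B)$ for every $t$ and every $t$-fold common base $Y\subseteq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:split} to $M_1|A$ and $M_2|A$ to obtain $w=w_1+w_2$. For $e\in X$, let $\pi_i(e)$ be the maximum of $w_i$ on $C_i(e,B)$. Then $\pi=\pi_1+\pi_2$ is a price function.

If $e\in A$ and $f\in C_i(e,B)$, then $B-f+e$ is a base of $M_i|A$. Since $B$ is a cheapest such base under $w_i$, we have $w_i(f)\le w_i(e)$. So $\pi_i(e)\le w_i(e)$, which proves (a).

Let $B'$ be any base of $M_i$, and take $\varphi:B'\to B$ from Fact~\ref{fact:bij}. Then $\varphi(e)\in C_i(e,B)$ for every $e\in B'$, so $\pi_i(B')\ge w_i(B)$. As $Y$ is a disjoint union of $t$ bases of $M_i$, we get $\pi_i(Y)\ge t\cdot w_i(B)$. Adding the cases $i=1,2$ proves (b).
\end{proof}

\begin{definition}[Dense Set]
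A set $R\subseteq X$ is \textbf{$p$-dense} if $|Z\cap R|\ge p|Z|/2-D$ for every level set $Z$.
\end{definition}

\begin{lemma}\label{lem:dense}
If $R$ contains each element independently with probability at least $p$, then $R$ is $p$-dense with probability at least $1-n^{-r}$.
\end{lemma}

\begin{proof}
We first count the level sets. There are at most $n^r$ choices of $B$. An element $e$ lies in $Z_\theta$ exactly when $a_1(f)>\theta-a_2(f')$ for some $f\in C_1(e,B)$ and $f'\in C_2(e,B)$. Sort the $2r$ numbers $a_1(f)$ and $\theta-a_2(f')$ in increasing order, placing those of the first kind first in case of ties. The base $B$ and this order determine $Z_\theta$. Since $2r\le n$, there are at most $n^r(2r)!\le n^{3r}$ level sets.

For a fixed set $Z$ we have
\[
\mathbb E\bigl[\exp(-|Z\cap R|)\bigr]\le(1-p/2)^{|Z|}\le\exp(-p|Z|/2).
\]
By Markov's inequality, $|Z\cap R|<p|Z|/2-D$ has probability at most $\exp(-D)=n^{-4r}$. A union bound finishes the proof.
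\end{proof}

A dense set need not contain a common base. The next lemma shows that adding $D$ elements is enough to make it contain a $q$-fold one, for $q$ as large as $\tau/4$.

\begin{lemma}\label{lem:reserve}
If $R$ is $\frac12$-dense and $q\le\tau/4$ is a positive integer, then some $q$-fold common base has at most $D$ elements outside $R$.
\end{lemma}

\begin{proof}
Let $w=\one_{X\setminus R}$, and let $m$ be the least cost of a $q$-fold common base under $w$. By Lemma~\ref{lem:fold}(a),
\[
m=\min\{w\cdot y: y\in qP,\ y\le\one_X\}.
\]
Apply linear programming duality to the constraints $y\le\one_X$. It gives multipliers $\mu\ge0$ with
\[
m=\min_{y\in qP}(w+\mu)\cdot y-\mu(X)=q\cdot(w+\mu)(B)-\mu(X),
\]
where $B$ is a cheapest common base under $w+\mu$.

Apply Lemma~\ref{lem:price} with $A=X$ and costs $w+\mu$. Let $\pi$ be the resulting price function, with level sets $Z_\theta$. Part (b) of that lemma, with $Y=X$, gives
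\[
q\cdot(w+\mu)(B)\le\frac q\tau\,\pi(X)\le\frac14\sum_{e\in X}\pi(e)^+=\frac14\int_0^\infty|Z_\theta|\,d\theta.
\]
Part (a), together with $\mu\ge0$, gives
\[
\mu(X)\ge\sum_{e\in X}(\pi(e)-w(e))^+=\int_0^1|Z_\theta\cap R|\,d\theta+\int_1^\infty|Z_\theta|\,d\theta.
\]
Subtract, and use that $R$ is $\frac12$-dense:
\[
m\le\int_0^1\left(\frac{|Z_\theta|}4-|Z_\theta\cap R|\right)d\theta\le D.\qedhere
\]
\end{proof}

Call the partition in Step 1 \emph{good} if $R_0$ is $\frac12$-dense and $R_t$ is $p_t$-dense for $1\le t\le h$. By Lemma~\ref{lem:dense}, it fails to be good with probability at most $(h+1)n^{-r}\le1/n$. We now come to the main step.

\begin{lemma}\label{lem:cheap}
Suppose that the partition is good, and let $U\subseteq X$ be any set with $c(U)\le g$. Then $X\setminus U$ contains a common base of cost at most $49D/g+24h$.
\end{lemma}

\begin{proof}
Elements of the reserve cost $1$, so $|Q\cap U|\le g$. By Lemma~\ref{lem:fold}(b), $Q\setminus U$ contains a $g$-fold common base $Y$, and hence a common base. Let $B$ be a cheapest common base in $X\setminus U$. Apply Lemma~\ref{lem:price} with $A=X\setminus U$ and costs $c$, obtaining $\pi$ with level sets $Z_\theta$. Since $\pi\le c=1$ on $Y$,
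\begin{equation}\label{eq:integral}
g\cdot c(B)\le\pi(Y)\le\int_0^1|Z_\theta\cap Y|\,d\theta.
\end{equation}
The range $\theta<4^{-h}$ contributes at most $4^{-h}|Y|\le gr/\tau\le D$ to the integral.

Now let $1\le t\le h$ and $4^{-t}\le\theta<4^{-t+1}$. Let $u_t=|U\cap(R_t\setminus Q)|$ be the number of elements of $U$ of cost $4^{-t}$. Every $e\in R_t\setminus(Q\cup U)$ has $\pi(e)\le c(e)=4^{-t}\le\theta$, so it is not in $Z_\theta$. By Lemma~\ref{lem:reserve} and the choice of $Q$, we have $|R_t\cap Q|\le|Q\setminus R_0|\le D$. Therefore
\[
|Z_\theta\cap R_t|\le D+u_t.
\]
The layer $R_t$ is $p_t$-dense, and $1/p_t\le\min\{4\cdot2^t,4h\}$. Hence
\[
|Z_\theta|\le\frac{2(2D+u_t)}{p_t}\le16\cdot2^tD+8h\,u_t.
\]
This range of $\theta$ has length $3\cdot4^{-t}$. Summing over $t$ in \eqref{eq:integral} gives
\[
g\cdot c(B)\le D+48D\sum_{t=1}^h2^{-t}+24h\sum_{t=1}^h4^{-t}u_t\le49D+24h\cdot c(U).
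\]
Since $c(U)\le g$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:count}
If the partition is good, then the algorithm outputs more than $g^2/(49D+24hg)$ disjoint common bases.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cheap}, Step 4 cannot stop while $c(U)\le g$. Each iteration that starts with $c(U)\le g$ increases $c(U)$ by at most $49D/g+24h$. So there are more than $g/(49D/g+24h)$ iterations. The bases are disjoint by construction.
\end{proof}

\subsection{Runtime Analysis}\label{sec:runtime}

Step 2 is one weighted matroid intersection computation on $M_1^{2g}$ and $M_2^{2g}$. Step 4 consists of at most $\tau+1$ such computations on restrictions of $M_1$ and $M_2$. All costs and probabilities have $O(\log n)$ bits. So the algorithm runs in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\tau<8$, output any one common base. If $\tau>4r$, Lemma~\ref{lem:additive} gives at least $\tau/2$ bases. Otherwise run the Common Base Packing Algorithm. In this case $n\le4r^2\le r^4$, so $D\le16r\ln r$. Also $h\le2+\log_4r$ and $g\le r/2$, so $hg\le2r\ln r$. Finally $g\ge\tau/16$. The partition is good with probability at least $1-1/n\ge1/2$. By Lemma~\ref{lem:count}, the number of bases is then at least
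\[
\frac{(\tau/16)^2}{832\,r\ln r}.\qedhere
\]
\end{proof}

\section{A Square Root Barrier}\label{sec:barrier}

Theorem~\ref{thm:main} yields two disjoint common bases once $\tau$ is a large enough multiple of $\sqrt{r\log r}$. The argument for this still works if the two bases must come from different pairs of matroids. In that setting the bound is optimal up to the factor $\sqrt{\log r}$. Any improvement in the exponent must therefore use that all bases come from the same pair.

\begin{theorem}\label{thm:barrier}
Consider two pairs of rank $r$ matroids on $X$, such that $X$ is a $\tau$-fold common base of each pair.
\begin{enumerate}
\item[(a)] There is an absolute constant $K$ such that, if $\tau\ge K\sqrt{r\ln r}$, then some common base of the first pair is disjoint from some common base of the second.
\item[(b)] For every $\tau\ge2$ and $r=\tau^2-\tau+1$, there are two such pairs of partition matroids for which this conclusion fails.
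\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $q=\lfloor\tau/4\rfloor$. For large enough $K$ we have $\tau\ge8$ and $8D/\tau<q$. Apply Lemma~\ref{lem:dense} to a uniformly random subset of $X$ and to its complement. Since $2n^{-r}<1$, there is a set $R$ that is $\frac12$-dense for the first pair and whose complement is $\frac12$-dense for the second. By Lemma~\ref{lem:reserve}, the second pair has a $q$-fold common base $Q$ with $|Q\cap R|\le D$.

Let $w$ be $0$ on $R\setminus Q$ and $1$ elsewhere. Let $B$ be a cheapest common base of the first pair under $w$, and take $\pi$ from Lemma~\ref{lem:price} with $A=X$. For $\theta\ge0$ we have $Z_\theta\cap R\subseteq Q\cap R$, so $|Z_\theta|\le8D$ by density. As $\pi\le1$, it follows that $\tau\cdot w(B)\le\pi(X)\le8D$. Thus $|B\cap Q|\le w(B)<q$. By Lemma~\ref{lem:fold}(b), $Q\setminus B$ contains a common base of the second pair.

(b) Join two vertices $a$ and $b$ by $\tau$ internally disjoint paths with $2\tau-1$ edges each. On path $i$, call the odd-numbered edges $e_{i1},\dots,e_{i\tau}$, and replace each even-numbered edge by $\tau-1$ parallel edges. The result is a $\tau$-regular bipartite multigraph with $1+\tau(\tau-1)=r$ vertices on each side. Let $X$ be its edge set. The first pair consists of the two partition matroids whose common bases are the perfect matchings. By regularity, $X$ is a $\tau$-fold common base.

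A perfect matching covers $a$ by some edge $e_{i1}$. This forces $e_{i2}$, then $e_{i3}$, and so on. So every common base contains a full row of the array $(e_{ij})$. Obtain the second pair from the first by exchanging the names $e_{ij}$ and $e_{ji}$ for all $i,j$. Every common base of the second pair contains a full column, and each row meets each column.
\end{proof}

The construction in (b) combines two familiar examples. Similar long paths defeat uniform sampling in regular bipartite graphs~\cite{GKK}, and crossing rows and columns give the standard integrality gap for disjoint paths~\cite{GVY}.

\section{Applications}\label{sec:app}

\subsection{The Scrambled Form of Rota's Problem}

We prove a version of Corollary~\ref{cor:rota} in which the number of given sets may differ from their size. The corollary is the case $m=r$.

\begin{theorem}\label{thm:scrambled}
Let $I_1,\dots,I_m$ be disjoint independent sets of size $r$ in a matroid $M$. Let $S_1,\dots,S_r$ be any partition of their union into classes of size $m$. Then $M$ has $\Omega(\min\{m,m^2/(r\log r)\})$ disjoint independent sets that each contain exactly one element of every class. They can be found in randomized polynomial time.
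\end{theorem}

\begin{proof}
Let $X=I_1\cup\dots\cup I_m$. Let $M_1$ be the restriction of $M$ to $X$, truncated to rank $r$. Let $M_2$ be the partition matroid with classes $S_1,\dots,S_r$ and unit capacities. The common bases are exactly the independent sets that we seek. The sets $I_j$ partition $X$ into $m$ bases of $M_1$. Since every class has size $m$, the set $X$ also splits into $m$ bases of $M_2$. So $\tau=m$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Rainbow Spanning Trees}

Packing rainbow spanning trees in an edge-colored graph is NP-hard~\cite{BCK,HKK}. The following guarantee needs no assumption on the graph or on the coloring.

\begin{corollary}
There is a randomized polynomial-time $O(\sqrt{v\log v})$-approximation algorithm for packing edge-disjoint rainbow spanning trees in an edge-colored multigraph on $v\ge3$ vertices.
\end{corollary}

\begin{proof}
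We may assume that the graph is connected and has at least $v-1$ colors, since otherwise it has no rainbow spanning tree. Apply Corollary~\ref{cor:approx} to its graphic matroid and to the partition matroid of the colors, truncated to rank $v-1$.
\end{proof}

\section{Conclusion}

We have shown that two general matroids of rank $r$ have $\Omega(\min\{\tau,\tau^2/(r\log r)\})$ disjoint common bases, and that these can be found efficiently. This gives an $O(\sqrt{r\log r})$-approximation for common base packing, and $\Omega(r/\log r)$ disjoint rainbow bases in the scrambled form of Rota's problem. We expect that the dependence on the rank can be removed, but we have not proved this.

\begin{conjecture}
There is a constant $\varepsilon>0$ such that $\nu\ge\varepsilon\tau$ for every pair of matroids.
\end{conjecture}

Two obstacles stand in the way. By Theorem~\ref{thm:barrier}, a proof must use that all the bases belong to the same pair of matroids. It also cannot rest on the integrality of $P$ alone. For every $d\ge4$, Rizzi~\cite{Ri} constructed a $d$-regular multigraph whose perfect matchings have a fractional packing of value $d$, although no two of them are disjoint. A first step would be to remove the logarithm from Corollary~\ref{cor:rota}.

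\end{document}
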